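\documentclass{amsart}

\def\CC{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\QQ{\mathbf{Q}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\OO{\mathcal{O}}
\def\T{\mathcal{T}}
\def\GL{\operatorname{GL}}
\def\cl{\operatorname{cl}}
\def\Sk{\operatorname{Sk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Special Schubert classes and counting rules for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Every matroid has a class in the $K$-theory of a Grassmannian, and its
  Schubert coefficients are conjectured to alternate in sign. We prove the
  resulting prediction for every product of special Schubert classes, rows
  and columns together, and for every connected matroid. Each number in
  question is, up to sign, a Betti number of a pair of polyhedral
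  complexes. We also determine the Grassmannians in which the Chow classes
  of all matroids obey a counting rule compatible with matroid
  subdivisions: they are those of rank or corank at most two.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the signs and the combinatorial meaning of the
Schubert coefficients of a matroid. Let $v$ be an $r$-by-$n$ complex matrix
of rank $r$, with matroid $M$. Let $X_v$ be the closure of its
$\GL_r(\CC)\times(\CC^\times)^n$ orbit, and let $Y_v$ be the closure of the
torus orbit of its row span in the Grassmannian $G(r,n)$. Berget and Fink
showed that $X_v$ and $Y_v$ have the same Schubert coefficients, both in
Chow theory \cite{bf17} and in $K$-theory \cite{bf22}. The class
$y(M)=[\OO_{Y_v}]$ depends only on $M$, and its definition extends to all
matroids \cite{speyer,fs}. Two questions arise. Do the coefficients have the
signs that geometry predicts when $M$ is not realizable? If so, what do
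they count?

In Chow theory the signs were established by Larson and Stapledon
\cite{ls}. In $K$-theory they follow from Brion's theorem \cite{brion} for
matroids realizable over $\CC$, and are conjectured in general
\cite[Section~9]{bf22}. Write $\OO_\lambda$ for the class of the structure
sheaf of the Schubert variety of codimension $|\lambda|$ indexed by
$\lambda$. For connected $M$, the non-equivariant conjecture reads
\begin{equation}\label{eq:conj}
  (-1)^{n-1-|\lambda|}\,\chi\big(y(M)\cdot\OO_\lambda\cdot\OO(-1)\big)\geq0 .
\end{equation}
By the sign rule for products of Schubert classes \cite{buch}, it predicts
a sign for every product of the special classes $\OO_{(a)}$ and
$\OO_{(1^b)}$. Our first result confirms all of these predictions.

\begin{theorem*}
  Let $M$ be a connected matroid of rank $r$ on $n\geq 2$ elements. Let
  $\xi$ be a product of special Schubert classes of $G(r,n)$, of either
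  kind, whose codimensions sum to $n-1-d$. Then
  \[
  (-1)^d\,\chi\big(y(M)\cdot\xi\cdot\OO(-1)\big)=\dim H_d(Z,Z\cap W;\QQ)\geq0
  \]
  for explicit polyhedral complexes $Z$ and $W$.
\end{theorem*}

In particular \eqref{eq:conj} holds for the class of every
sub-Grassmannian, and of every special Schubert variety in one
(Corollary~\ref{cor:shapes}). The closest earlier results are the
non-negativity of the top coefficient of Speyer's $g$-polynomial
\cite{bf24,efl}, Wang's extension of \cite{bf24} to tuples of matroids
\cite{wangK}, and his recent paper on the non-negativity of the whole
$g$-polynomial \cite{wang}. That polynomial involves one condition of row
type and one of column type, with a different twist. Our proof follows
Wang's strategy of converting an Euler characteristic in $K$-theory to a
topological one, and it rests on his vanishing theorem for fans. What we
add is a model for each special class, and an induction that allows any
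number of them to be multiplied.

We turn to the second question. Let $d_\lambda(M)$ be the Chow coefficient
indexed by a partition $\lambda$ of $n-1$. For uniform matroids \cite{lian},
and more generally for lattice path matroids \cite{hsvv}, it counts standard
Young tableaux of shape $\lambda$. The latter rule is \emph{additive}: when
a lattice path polytope is cut into smaller ones, each of its tableaux goes
to exactly one piece. Since $d_\lambda$ is additive under all matroid
subdivisions, one would hope for such a rule for all matroids. Our second
result says when this is possible, with arbitrary objects allowed in place
of tableaux.

\begin{theorem*}
  Let $0<r<n$.
  \begin{enumerate}
  \item[(i)] All the coefficients $d_\lambda$ for $G(r,n)$ have additive
    counting rules if and only if $\min(r,n-r)\leq2$.
  \item[(ii)] If $\min(r,n-r)\geq4$ and $n\geq9$, or if $(r,n)=(3,7)$, then
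    some $d_\lambda$ has no additive rule even when the objects may carry
    non-negative real weights.
  \end{enumerate}
\end{theorem*}

Neither question is settled in full here. We do not prove \eqref{eq:conj}
for general $\lambda$, and we do not exclude counting rules that fail to be
additive.

Section~\ref{sec:background} collects background on the classes of
matroids. The first theorem above is proved in Section~\ref{sec:special} as
Theorem~\ref{thm:special}. The second is proved in Section~\ref{sec:rules},
as Theorems~\ref{thm:rank two}, \ref{thm:no rule} and~\ref{thm:no weights}.
The last two sections are independent of each other.

\section{Classes of matroids}\label{sec:background}
\subsection{Matroid terminology}
All matroids have ground set $[n]=\{1,\dots,n\}$, where $n\geq2$. We write
$\cl$ for the closure operator of $M$, $M^*$ for its dual and $P(M)$ for its
base polytope. The dimension of $P(M)$ is $n$ minus the number of connected
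components of $M$.

Let $N=\RR^n/\RR(1,\dots,1)$. For $t\in N$, let $M_t$ be the matroid whose
polytope is the face of $P(M)$ on which $t$ is maximized. By the greedy
algorithm, $e$ is a loop of $M_t$ if and only if
$e\in\cl\{f:t_f>t_e\}$. The \textbf{Bergman fan} $\Sigma_M\subset N$ of a
loopless matroid of rank $r$ consists of those $z$ for which every set
$\{e:z_e\geq c\}$ is a flat. It is a subfan of the braid fan of dimension
$r-1$, and its link at the origin has reduced homology only in top degree
\cite{folkman}. The space $N$ is itself the Bergman fan of the Boolean
matroid.

A function of matroids is \textbf{valuative} if it is a linear function of
the indicator function of $P(M)$. Such a function is determined by its
values on matroids realizable over $\CC$ \cite{df}.

\subsection{$K$-theory and Chow classes}
The classes $\OO_\lambda\cdot\OO(-1)$ form the basis of $K(G(r,n))$ dual to
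the Schubert basis \cite[Section~8]{buch}. Thus the Euler characteristic in
\eqref{eq:conj} is the coefficient in $y(M)$ of the Schubert class indexed
by the complement of $\lambda$. When $|\lambda|=n-1$ we denote it by
$d_\lambda(M)$. This is the degree of $[Y_v]$ against the Schubert class of
$\lambda$ if $M$ is connected and realized by $v$, and it is zero if $M$ is
disconnected. The class $y(M)$ is valuative \cite{fs}, and
$d_\lambda(M^*)=d_{\lambda'}(M)$.

Let $X$ be the permutohedral variety, the toric variety of the braid fan.
For a cone $\sigma$ write $V(\sigma)\subset X$ for the corresponding orbit
closure. Substituting the tautological classes of $M$ \cite{best} for those
of the Grassmannian gives a ring homomorphism $K(G(r,n))\to K(X)$,
$\xi\mapsto\xi_M$, which is valuative in $M$. With a suitable sign
convention for the torus action,
\begin{equation}\label{eq:restrict}
  \chi(V(\sigma),\xi_M)=\chi(y(M_t)\cdot\xi)
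  \qquad\text{for $t$ in the relative interior of $\sigma$.}
\end{equation}
Indeed, both sides are valuative. In the realizable case $\xi_M$ is the
pullback of $\xi$ along $X\to Y_v$, and $V(\sigma)$ maps onto the orbit
closure of $M_t$ by a toric morphism with connected fibers.

\section{Products of special Schubert classes}\label{sec:special}
All homology in this section has rational coefficients.

\subsection{Vanishing theorem of Wang}
A polyhedron is \textbf{pointed} if it contains no line. We write
$\partial Q$ for the relative boundary of $Q$.

\begin{theorem}[Wang]\label{thm:wang}
  Let $\Sigma\subset N^{k+1}$ be a product of $k+1$ Bergman fans, and let
  $Q\subset N^{k+1}$ be a pointed polyhedron. Then
  \[
  H_j(\Sigma\cap Q,\Sigma\cap\partial Q)=0
  \qquad\text{for } j<\dim\Sigma-\operatorname{codim}Q .
  \]
\end{theorem}

This combines two statements of \cite{wang}, each applied to the identity
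map. The fan $\Sigma$ is Lorentzian \cite{ahk,ross}. Hence for every
pointed cone $K$ the reduced homology of $\Sigma-K$ injects into that of
$\Sigma-\{0\}$ \cite[Theorem~1.5]{wang}, which vanishes below degree
$\dim\Sigma-1$. By \cite[Theorem~1.4]{wang}, this vanishing for all pointed
cones is equivalent to the stated one.

\subsection{Special classes on faces}
\begin{lemma}\label{lem:weights}
  Let $M$ be any matroid of rank $r$, and let $1\leq a\leq n-r$ and
  $1\leq b\leq r$. Each number below is $1$ under the stated condition, and
  $0$ otherwise:
  \begin{enumerate}
  \item[(i)] $\chi(y(M)\cdot\OO_{(a)})$, when $M$ has at most $n-r-a$ loops;
  \item[(ii)] $\chi(y(M)\cdot\OO_{(1^b)})$, when $M$ has at most $r-b$
    coloops;
  \item[(iii)] $\chi(y(M)\cdot\OO(-1))$, when $P(M)$ is a point.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) A set $S$ consists of loops exactly when $P(M)$ misses the closed
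  half-space $\sum_{e\in S}x_e\geq1$, and the indicator of this condition
  is valuative. By inclusion--exclusion, so is the indicator of the
  condition in (i). We may therefore assume that $M$ is realized by a
  subspace $L\subset\CC^n$.

  Let $\mathcal S$ be the pullback to $X$ of the tautological subbundle.
  The image of the natural map $g:\PP(\mathcal S)\to\PP^{n-1}$ is the
  coordinate subspace $H$ on which the loops vanish. A general fiber of $g$
  is birational to the product of $\PP(L)$ and a torus, so
  $Rg_*\OO=\OO_H$ by \cite[Theorem~7.1]{kollar}. Let
  $\Lambda\subset\PP^{n-1}$ be a linear space of dimension $n-r-a$. The
  special Schubert variety has rational singularities and is resolved by
  the variety of flags $\ell\subset V$ with $\ell\in\Lambda$. Hence
  $(\OO_{(a)})_M$ is the pushforward to $X$ of $g^*[\OO_\Lambda]$. By the
  projection formula its Euler characteristic is
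  $\chi([\OO_H][\OO_\Lambda])$. This is $1$ if
  $\operatorname{codim}H\leq\dim\Lambda$, and $0$ otherwise.

  (ii) This is the dual of (i).

  (iii) The function $m\mapsto\chi(y(M)\cdot\OO(m))$ is the Ehrhart
  polynomial of $P(M)$, since both are valuative and they agree in the
  realizable case. A $0/1$ polytope of positive dimension has no lattice
  point in its relative interior, so Ehrhart reciprocity applies.
\end{proof}

The next statement is the product rule for Grothendieck weights
\cite{wangG}, for any number of factors. We include a proof. Fix general
points $w_0,\dots,w_k\in N$, and overlay the translates of the braid fan by
these points. Each cell of the resulting complex is a transverse
intersection $C=\bigcap_i(\sigma_i(C)+w_i)$, where the relative interior of
$C$ lies in that of each $\sigma_i(C)+w_i$.

\begin{proposition}\label{prop:product}
  For $\eta_0,\dots,\eta_k\in K(X)$,
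  \[
  \chi(X,\eta_0\cdots\eta_k)=\sum_{C\text{ bounded}}(-1)^{\dim C}
  \prod_{i=0}^k\chi\big(V(\sigma_i(C)),\eta_i\big).
  \]
\end{proposition}
\begin{proof}
  Both sides are multilinear. The group $K(X)$ is spanned by line bundles,
  and therefore by ample ones, because multiplication by an ample line
  bundle is unipotent. So let $\eta_i$ be ample, with polytope $P_i$. The
  left side counts the lattice points of $P=P_0+\dots+P_k$.

  The overlay is dual to a mixed subdivision of $P$. The cell $P_C$ dual to
  $C$ is the sum of the faces of the $P_i$ selected by the cones
  $\sigma_i(C)$. It has codimension $\dim C$, and it is interior exactly
  when $C$ is bounded. Thus the indicator function of $P$ is the signed sum
  of those of the $P_C$ over bounded $C$. The summands of $P_C$ are
  parallel to independent subspaces, each spanned by roots $e_p-e_q$. Since
  the roots form a unimodular system, the number of lattice points of $P_C$
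  is the product of the numbers for its summands.
\end{proof}

\subsection{Statement of the formula}
From now on $M$ is connected, so that $M$ and $M^*$ are loopless. Let
$\xi=\xi_1\cdots\xi_k$, where $\xi_i$ is a special class of codimension
$a_i$. Put
\[
(M_i,\epsilon_i)=
\begin{cases}
  (M,1)&\text{if }\xi_i=\OO_{(a_i)},\\
  (M^*,-1)&\text{if }\xi_i=\OO_{(1^{a_i})},
\end{cases}
\]
with either choice allowed when $a_i=1$. Let $r_i$ be the rank of $M_i$.
After a translation we may assume that $w_0=0$. Define
\[
Z_i=\{t\in N:(M_i)_{\epsilon_i(t-w_i)}\text{ has at most }n-r_i-a_i
\text{ loops}\},\qquad Z=Z_1\cap\dots\cap Z_k .
\]
Let $W$ be the set of $t$ for which $P(M_t)$ is not a point. This is the
union of the walls of the normal fan of $P(M)$. Both $Z$ and $W$ are closed
subcomplexes of the overlay.

\begin{theorem}\label{thm:special}
  Let $d=n-1-\sum_i a_i$. Then $H_j(Z,Z\cap W)=0$ for $j\neq d$, and
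  \[
  \chi\big(y(M)\cdot\xi\cdot\OO(-1)\big)=(-1)^d\dim H_d(Z,Z\cap W).
  \]
\end{theorem}

\subsection{Proof of the formula}
The sets $Z_i$ are not in general translates of Bergman fans or of their
negatives. To apply Theorem~\ref{thm:wang}, we will realize $Z$ as a retract
of a subcomplex of
\[
\Sigma=N\times\Sigma_{M_1}\times\dots\times\Sigma_{M_k}.
\]
For $S\subsetneq[n]$, let $C_S\subset N$ be the cone generated by the
coordinate vectors indexed by $S$. These cones form a complete simplicial
fan. Write $\Sk_s$ for its $s$-skeleton, so that $\Sk_{-1}=\emptyset$ and
$\Sk_{n-1}=N$. Define
\[
\Psi:\Sigma\to N^{k+1},\qquad
(t,z_1,\dots,z_k)\mapsto
\big(t,\,z_1-\epsilon_1(t-w_1),\dots,z_k-\epsilon_k(t-w_k)\big).
\]
This is the restriction of an affine automorphism of $N^{k+1}$. We use the
product of pairs $(A,A')\times(B,B')=(A\times B,A'\times B\cup A\times B')$.

\begin{lemma}\label{lem:skeleta}
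  For each $i$, let $0\leq s_i\leq n-1$ and let $A_i$ be one of the pairs
  \begin{enumerate}
  \item[(a)] $(\Sk_{s_i},\Sk_{s_i-1})$, or
  \item[(b)] $(\Sk_{s_i},\emptyset)$, in which case we require
    $s_i\leq n-r_i$.
  \end{enumerate}
  Then the pair $\Psi^{-1}((N,W)\times A_1\times\dots\times A_k)$ has no
  homology in degrees less than $e=n-1-\sum_i(n-r_i-s_i)$.
\end{lemma}
\begin{proof}
  We use induction on the number of factors of type (b), for all $k$ at
  once. Suppose there are none. For a basis $B$ of $M$, let $Q_B$ be the
  normal cone of $P(M)$ at the corresponding vertex. It is pointed because
  $M$ is connected. By excision, the homology in question is the direct sum
  of the homologies of the pairs $\Psi^{-1}(Q,\partial Q)$, where
  \[
  Q=Q_B\times C_{S_1}\times\dots\times C_{S_k},\qquad |S_i|=s_i .
  \]
  Theorem~\ref{thm:wang} applies to each of them, and
  \[
  \dim\Sigma-\operatorname{codim}Q
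  =n-1+\sum_i(r_i-1)-\sum_i(n-1-s_i)=e .
  \]

  Now suppose that $A_k$ has type (b). Write $H_j[A]$ for the homology
  obtained when $A_k$ is replaced by a pair $A$. For $s_k\leq s<n-1$ there
  is an exact sequence
  \[
  H_{j+1}[\Sk_{s+1},\Sk_s]\to H_j[\Sk_s,\emptyset]\to
  H_j[\Sk_{s+1},\emptyset].
  \]
  Let $j<e$. The first term vanishes by induction, since
  $j+1<e+(s+1-s_k)$. Hence $H_j[A_k]$ injects into $H_j[N,\emptyset]$. The
  pair defining the last group is the product of the contractible space
  $\Sigma_{M_k}$ with the pair for the first $k-1$ factors. By induction it
  has no homology below degree $e+(n-r_k-s_k)\geq e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
  Apply Proposition~\ref{prop:product} with $\eta_0=\OO(-1)_M$ and
  $\eta_i=(\xi_i)_M$. The coloops of $M_t$ are the loops of $(M^*)_{-t}$.
  So by \eqref{eq:restrict} and Lemma~\ref{lem:weights}, a bounded cell
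  contributes $(-1)^{\dim C}$ if it lies in $Z$ and not in $W$, and
  contributes $0$ otherwise. A finite complex of pointed polyhedra
  deformation retracts onto the union of its bounded cells. Therefore
  $\chi(y(M)\cdot\xi\cdot\OO(-1))$ is the Euler characteristic of the pair
  $(Z,Z\cap W)$, and it remains to prove the vanishing.

  A matroid of rank $r_i$ with at most $n-r_i-a_i$ loops has at most
  $n-a_i$ components, so its polytope has dimension at least $a_i$. Thus
  $Z_i$ has codimension at least $a_i$. By transversality $\dim Z\leq d$,
  which settles the degrees $j>d$.

  For $j<d$, put $s_i=n-r_i-a_i$ and
  \[
  (\widetilde Z,\widetilde W)=\Psi^{-1}\big((N,W)\times
  (\Sk_{s_1},\emptyset)\times\dots\times(\Sk_{s_k},\emptyset)\big).
  \]
  Lemma~\ref{lem:skeleta} gives $H_j(\widetilde Z,\widetilde W)=0$. We
  claim that projection to the first factor maps $\widetilde Z$ to $Z$ and
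  has a continuous section. Then $(Z,Z\cap W)$ is a retract of
  $(\widetilde Z,\widetilde W)$, and the theorem follows.

  Fix $i$ and write $u=\epsilon_i(t-w_i)$. Suppose that
  $z\in\Sigma_{M_i}$ and $z-u\in\Sk_{s_i}$. Choose representatives in
  $\RR^n$ with $z\geq u$ and with equality outside a set of size $s_i$. If
  $z_e=u_e$, then $\{f:z_f>z_e\}$ is a flat which contains
  $\{f:u_f>u_e\}$ and omits $e$, so $e$ is not a loop of $(M_i)_u$. Hence
  $t\in Z_i$.

  For the section, use the closure operator of $M_i$ to define
  \[
  \pi_i(u)_e=\max\big\{c:e\in\cl\{f:u_f\geq c\}\big\}.
  \]
  This is finite because $M_i$ is loopless. The map $\pi_i$ is monotone and
  commutes with adding constants, so it is continuous and descends to $N$.
  The sets $\{e:\pi_i(u)_e\geq c\}$ are flats, so
  $\pi_i(u)\in\Sigma_{M_i}$. Finally $\pi_i(u)\geq u$, with strict
  inequality exactly at the loops of $(M_i)_u$. For $t\in Z$ we may
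  therefore take $z_i=\pi_i(u)$.
\end{proof}

\begin{corollary}\label{cor:shapes}
  Suppose that what remains of $\lambda\subset(n-r)^r$, after its rows of
  length $n-r$ and its columns of length $r$ are removed, is empty, a
  single row or a single column. Then \eqref{eq:conj} holds for $\lambda$
  and every connected matroid $M$.
\end{corollary}
\begin{proof}
  The product $\OO_{(n-r)}^p\OO_{(1^r)}^q$ is the class of the
  sub-Grassmannian of spaces that contain $p$ general vectors and lie in
  $q$ hyperplanes through them. Special classes restrict to special classes
  on it. Hence $\OO_\lambda$ is a product of special classes.
\end{proof}

\section{Additive counting rules}\label{sec:rules}
\subsection{Rules and descents}
Fix $r$, $n$ and a partition $\lambda$ of $n-1$. An \textbf{additive rule}
for $d_\lambda$ assigns a finite set $\T(M)$ to each connected matroid of
rank $r$, in such a way that
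\begin{enumerate}
\item[(i)] if $P(M)$ has a matroid subdivision with maximal cells
  $P(M_1),\dots,P(M_m)$, then $\T(M)$ is the disjoint union of the
  $\T(M_i)$; and
\item[(ii)] $|\T(M)|=d_\lambda(M)$.
\end{enumerate}
In a \textbf{weighted additive rule} each object has a positive real weight,
independent of $M$, and total weight replaces cardinality in (ii). A rule
for $d_\lambda$ in rank $r$ gives one for $d_{\lambda'}$ in rank $n-r$ by
duality.

Write $\Delta$ for the polytope of the uniform matroid $U_{r,n}$, and
$x(A)$ for $\sum_{e\in A}x_e$. A family of sets is \textbf{laminar} if any
two of its members are nested or disjoint. If $A$ runs over a laminar
family, the hyperplanes $x(A)\in\ZZ$ cut $\Delta$ into matroid polytopes.
Indeed, the equations of a face of a cell amount to prescribing integer sums
on the blocks of a partition of $[n]$. So the vertices are integral and the
edges are parallel to roots, which is the criterion of \cite{ggms}.

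For the family of initial segments, the maximal cells are the polytopes of
the \textbf{snake matroids} $M_D$, where $D\subset[n-2]$ and $|D|=r-1$. An
interior point $x$ of $P(M_D)$ satisfies
$\lfloor x([i])\rfloor=|D\cap[i-1]|$ for $i<n$. Recall that $i$ is a
\textbf{descent} of a standard Young tableau if $i+1$ lies in a lower row
than $i$. We need the following result of \cite{hsvv}, stated in our
indexing (\textit{cf.}~\cite{lian}).

\begin{theorem}[Hamre--Schr\"oter--Vecchi--Verkama]\label{thm:snake}
  The number $d_\lambda(M_D)$ counts the standard Young tableaux of shape
  $\lambda$ with descent set $D$.
\end{theorem}

We will describe a tableau by the word whose $i$th letter is the row
containing $i$.

\subsection{A rule in rank two}
In rank one the only connected matroid is uniform, and there is nothing to
prove. Let $r=2$, and let $\lambda=(\lambda_1,\lambda_2)$ with
$\lambda_2\geq1$. For $\lambda_2\leq k\leq\lambda_1$ define
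\[
w^k=(\underbrace{0,\dots,0}_{\lambda_1-k},\;k-\lambda_2+1,\;
\underbrace{1,\dots,1}_{k+\lambda_2})\in\ZZ^n .
\]
Its entries sum to $2k+1$. These vectors are modelled on Kneser's colouring
of the Kneser graphs (see \cite{lovasz}).

\begin{theorem}\label{thm:rank two}
  Let $M$ be connected of rank two. Then $d_\lambda(M)$ is the number of
  $k$ such that $w^k(A)\leq k$ for every parallel class $A$ of $M$. This is
  an additive rule.
\end{theorem}
\begin{proof}
  Let $x^k$ be the multiple of $w^k+\varepsilon(1,\dots,1)$ with coordinate
  sum $2$, where $\varepsilon>0$ is small. It lies in $\Delta$, and
  $x^k(A)$ is not an integer for any non-empty proper subset $A$. The
  stated condition says that $x^k\in P(M)$. This proves additivity.

  Put $\phi(a)=\#\{i:\lambda_2\leq i\leq\lambda_1,\ i<a\}$. The tableaux of
  shape $\lambda$ with one descent have the words
  $1^i2^{\lambda_2}1^{\lambda_1-i}$ for $\lambda_2\leq i\leq\lambda_1$. By
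  Theorem~\ref{thm:snake} and symmetry, $d_\lambda$ takes the value
  $\lambda_1-\lambda_2+1$ on $\Delta$, and the value $\phi(|A|)$ on
  $\Delta\cap\{x(A)\geq1\}$. As $A$ runs over the non-trivial parallel
  classes, these polytopes and $P(M)$ subdivide $\Delta$. Hence
  \[
  d_\lambda(M)=\lambda_1-\lambda_2+1-\sum_A\phi(|A|).
  \]

  For each $k$, at most one class has $w^k(A)>k$. So it suffices to show,
  for every set $A$, that $w^k(A)>k$ for exactly $\phi(|A|)$ values of $k$.
  The vectors with $k<\lambda_1$ are those for $(\lambda_1-1,\lambda_2)$
  with a zero prefixed, and we use induction on the number of vectors. If
  $1\notin A$, they account for the indices $i<\lambda_1$ counted by
  $\phi(|A|)$, while $w^{\lambda_1}(A)>\lambda_1$ exactly when
  $\lambda_1<|A|$. If $1\in A$, they account for the indices $i>\lambda_2$,
  while $w^{\lambda_1}(A)>\lambda_1$ exactly when $\lambda_2<|A|$.
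\end{proof}

\subsection{Obstructions in higher rank}
Suppose that $\T$ is a weighted additive rule, and let $T\in\T(U_{r,n})$.
For a non-empty proper subset $A$, the object $T$ belongs to exactly one of
the slabs $\Delta\cap\{j\leq x(A)\leq j+1\}$. Set $h_T(A)=j$. Given a
laminar family, $T$ belongs to one cell of the corresponding subdivision,
and by (i) this cell lies in the slab of $T$ for each member of the family.
Thus $h_T(A)=\lfloor x(A)\rfloor$ for all members $A$, where $x$ is an
interior point of that cell.

It will be convenient to fix the first few descents. Given $m\geq0$ and
$D_0\subset[m]$, keep only the objects belonging to the snakes $M_D$ with
$D\cap[m]=D_0$. Let $E=\{m+1,\dots,n\}$ and $r_0=r-|D_0|$. For
$\emptyset\neq A\subsetneq E$ put
\[
h'_T(A)=
\begin{cases}
  h_T(A\cup[m])-|D_0|&\text{if }m+1\in A,\\
  h_T(A)&\text{otherwise.}
\end{cases}
\]
For disjoint $A$ and $B$ with $A\cup B\neq E$, the previous paragraph gives
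\begin{equation}\label{eq:quasi}
  0\leq h'_T(A\cup B)-h'_T(A)-h'_T(B)\leq1,\qquad
  h'_T(A)+h'_T(E-A)=r_0-1 .
\end{equation}
If $m+1\in A$, reorder $\{m+2,\dots,n\}$ so that $A\cup[m]$ is an initial
segment. This does not change which objects are kept. By
Theorem~\ref{thm:snake} we obtain the following.

\begin{lemma}\label{lem:distribution}
  Let $m+1\in A$. The total weight of the kept objects with $h'_T(A)=j$ is
  the number of standard tableaux of shape $\lambda$ whose descent set $D$
  satisfies $|D|=r-1$, $D\cap[m]=D_0$ and
  $|D\cap\{m+1,\dots,m+|A|-1\}|=j$.
\end{lemma}

The sets not containing $m+1$ are then governed by the second relation
in~\eqref{eq:quasi}.

\begin{theorem}\label{thm:no rule}
  If $3\leq r\leq n-r$, then $d_{(n-r,\,r-1)}$ has no additive rule.
\end{theorem}
\begin{proof}
  Suppose there is one. Take $m=n-2r$ and $D_0=\emptyset$, so that
  $|E|=2r$ and $r_0=r$. The relevant tableaux have the words
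  \[
  1^m(12)^i\,1\,(12)^{r-1-i},\qquad 0\leq i\leq r-1 .
  \]
  Hence $r$ objects are kept. The $i$th word has $c-1$ descents in
  $\{m+1,\dots,m+2c-1\}$ if $i<c$, and it has $c$ otherwise. So if
  $|A|=2c<2r$, then $h'_T(A)=c-1$ for exactly $c$ objects, and $h'_T(A)=c$
  for the others. This assertion is preserved by complementation, so it
  holds whether or not $m+1\in A$.

  Colour each pair $p\subset E$ by the unique object with $h'_T(p)=0$. If
  $p$ and $q$ are disjoint, two objects have $h'_T(p\cup q)=1$. By
  \eqref{eq:quasi}, each of them is the colour of $p$ or of $q$. Thus
  disjoint pairs have different colours, and each of the $r$ colour classes
  lies in a star or a triangle. Suppose that $r-u$ stars are used. The
  pairs avoiding their centers must be covered by $u$ triangles. But
  \[
  \binom{r+u}{2}\geq\binom{u+3}{2}>3u,
  \]
  which is a contradiction.
\end{proof}

The last step is the elementary case of the Lov\'asz--Kneser theorem
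\cite{lovasz}. It uses integrality, so weighted rules need a different
shape.

\begin{theorem}\label{thm:no weights}
  Suppose that $(r,n)=(3,7)$, or that $\min(r,n-r)\geq4$ and $n\geq9$. Then
  some $d_\lambda$ has no weighted additive rule.
\end{theorem}
\begin{proof}
  We start from the shape $(3,3)$, with rank $3$ and corank $4$, and enlarge
  it by two operations.
  \begin{enumerate}
  \item[(a)] Add a first column of length $l$, where $l$ is at least the
    number of rows. Raise the rank by $l-1$ and the corank by $1$.
  \item[(b)] Add a first row of length $l$, where $l$ is at least the
    number of columns. Raise the rank by $1$ and the corank by $l-1$.
  \end{enumerate}
  A tableau of the new shape has $1,\dots,l$ in the new cells exactly when
  its descent set meets $[l]$ in $[l-1]$, in case (a), or in $\{l\}$, in
  case (b). Such tableaux correspond to the tableaux of the old shape, with
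  the remaining descents shifted by $l$.

  Write $s=n-r$. If $s\geq5$ and $r\geq s-1$, we reach rank $r$ and corank
  $s$ by adding $s-5$ columns of length $2$ and then one of length $r-s+3$.
  If $r=4$ and $s\geq6$, we add a row of length $s-3$. Up to duality, this
  covers all the cases with $n\geq9$.

  We thus have $\lambda$, $m=n-7$ and $D_0$ for which $r_0=3$, and for
  which the tableaux in Lemma~\ref{lem:distribution} correspond to those of
  shape $(3,3)$ with two descents. These have the words $112212$, $121122$
  and $112122$, with descent sets $\{2,5\}$, $\{1,4\}$ and $\{2,4\}$.
  Suppose that $d_\lambda$ has a weighted additive rule. The kept objects
  have total weight $3$. Apply Lemma~\ref{lem:distribution} to sets of
  sizes $2$, $3$, $4$ and $5$, and take complements. We find that:
  \begin{enumerate}
  \item[(1)] for each pair $p\subset E$, the objects with $h'_T(p)=1$ have
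    total weight $1$;
  \item[(2)] $h'_T(A)=1$ for every kept $T$ and every $A\subset E$ of
    size $4$.
  \end{enumerate}
  By (2) and \eqref{eq:quasi}, no two of the pairs with $h'_T(p)=1$ are
  disjoint. They lie in a star or a triangle on seven points, so there are
  at most six of them for each $T$. Summing (1) over all pairs gives
  $21\leq 6\cdot3$, which is false.
\end{proof}

\subsection{Comparison to the formulas for uniform matroids}
The coefficient $d_\lambda(U_{r,n})$ was computed by Klyachko
\cite{klyachko} as an alternating sum. It counts Littlewood--Richardson
tableaux by \cite[Theorem~5.1]{bf17}, and standard tableaux by \cite{lian}.
Theorem~\ref{thm:no rule} shows that, once the rank and corank exceed two,
neither family can in general be distributed consistently over all matroid
subdivisions of $\Delta$. Theorem~\ref{thm:no weights} has the following
further consequence.

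\begin{corollary}
  For $r$, $n$ and $\lambda$ as in Theorem~\ref{thm:no weights}, there is
  no non-negative measure $\mu$ on $\Delta$ such that
  $d_\lambda(M)=\mu(P(M))$ for all matroids $M$ of rank $r$.
\end{corollary}
\begin{proof}
  Each non-empty slice $\Delta\cap\{x(A)=j\}$, with $j\in\ZZ$ and
  $\emptyset\neq A\subsetneq[n]$, is the polytope of a disconnected
  matroid, and so has measure zero. The chambers cut out by these slices,
  weighted by their measures, would give a weighted additive rule.
\end{proof}

By contrast, the degree of $Y_v$, which is a positive combination of the
$d_\lambda(M)$, is the normalized volume of $P(M)$.

\end{document}
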